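\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[On the Borisov-Hua threefolds]{On the Calabi-Yau threefolds
of Borisov and Hua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of L. Borisov and Z. Hua
that two nonabelian groups of order $64$ act freely on the
Gross-Popescu threefolds, with Calabi-Yau quotients. To lift these
groups to the small resolutions we only count the eigenvalues of
two involutions at one node.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{BH}, L. Borisov and Z. Hua obtained Calabi-Yau threefolds
with nonabelian fundamental groups of order $64$. Their groups act
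freely on a nodal intersection of four quadrics $V_{8,y}\subset\PP^7$,
and the main point is to lift the actions to the two small resolutions
found by M. Gross and S. Popescu \cite{GPo}. For this they use the
classification of the minimal models of $V_{8,y}$, their K\"ahler
cones, and the degrees of the fibers of their abelian surface
fibrations. We know of no other proof; the later paper \cite{H}
refers back to this one.

We replace this argument by linear algebra. The nodes form one orbit
of a group that lifts by construction, so the question reduces to two
involutions that fix one node. Both have determinant $1$ on the tangent
space there, so neither can exchange the two local resolutions.
From \cite{GPo} we take only what is needed to state the theorem,
namely the description of the nodes and the definition of the
resolutions.

The groups, and the reduction of freeness to three involutions,
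are due to Borisov and Hua. The determinant test for the rulings of
a quadric is classical. E. Freitag and R. Salvati Manni \cite{FSM}
have used the action of stabilizers on rulings to construct
equivariant resolutions of a different intersection of four quadrics.
In the last section we comment on the remaining statements of \cite{BH}.

\section{Construction}
We begin with the varieties of \cite[Section 6]{GPo}; see also
\cite[Theorem 1.1]{GPa} and \cite[Section 2.1]{HT}. Index the
coordinates $x_i$ on $\CC\PP^7$ by $\ZZ/8\ZZ$. Fix a general point
$y=(y_1:y_2:y_3)$ of $\CC\PP^2$, put
$(a,b,c)=(y_1y_3,\,-y_2^2,\,y_1^2+y_3^2)$, and let
$$
Q_k=a(x_k^2+x_{k+4}^2)+b(x_{k+1}x_{k-1}+x_{k+3}x_{k-3})+c\,x_{k+2}x_{k-2}.
$$
Then $Q_{k+4}=Q_k$, and $V=V_{8,y}$ is the threefold
$Q_0=Q_1=Q_2=Q_3=0$. Let $\zeta$ be a primitive eighth root of unity.
The maps $\sigma(x_i)=x_{i+1}$ and $\tau(x_i)=\zeta^{-i}x_i$ generate
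a subgroup $G\cong(\ZZ/8\ZZ)^2$ of ${\rm PGL}_8(\CC)$ that preserves
$V$. The singularities of $V$ are $64$ nodes (ordinary double points),
which form the $G$-orbit of
$$
p=(0,\,y_1,\,y_2,\,y_3,\,0,\,-y_3,\,-y_2,\,-y_1).
$$
The blowup of a $G$-invariant abelian surface $A\subset V$ is a
projective small resolution $V^2$. Flopping all of its $64$ exceptional
curves gives a second projective small resolution $V^1$.

Recall from \cite{A} that blowing up a node $s$ replaces it by a smooth
quadric surface in $\PP(T_sV)$, and that a small resolution is obtained
by contracting one of the two rulings $R_s$ of this quadric, for each
$s$. Hence an automorphism $\gamma$ of $V$ lifts, necessarily uniquely,
to the small resolution if and only if
\begin{equation}\label{crit}
\gamma R_s=R_{\gamma s}\quad\text{for all nodes } s.
\end{equation}
The group $G$ lifts to $V^2$ because it preserves $A$. The flop
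replaces every $R_s$ by the other ruling, which does not affect
\eqref{crit}, so $G$ lifts to $V^1$ as well.

Let $\Gamma\subset{\rm PGL}_8(\CC)$ be generated by $\tau$ and the
permutations $x_i\mapsto x_{ui+v}$ with $u$ odd. Such a permutation
sends $Q_k$ to $Q_{uk+v}$, and $\tau(Q_k)=\zeta^{-2k}Q_k$, so $\Gamma$
acts on $V$. The permutation conjugates $\sigma$ to $\sigma^u$ and
$\tau$ to $\tau^u$, so $G$ is normal in $\Gamma$.

The following lemma is the new step.

\begin{lemma}\label{lift}
The action of $\Gamma$ lifts to $V^1$ and to $V^2$.
\end{lemma}

\begin{proof}
Since $-1$ and $5$ generate $(\ZZ/8\ZZ)^*$, the group $\Gamma$ is
generated by $G$ and the linear involutions
$$
\alpha(x_i)=-x_{-i},\qquad
\beta(x_i)=(-1)^{i+1}x_{5i+4}=
\begin{cases}
x_i& \text{for odd } i,\\
-x_{i+4}& \text{for even } i.
\end{cases}
$$
Both fix the vector $p$, so they act on the four-dimensional space
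$$
T_pV=\{w\in\CC^8:\ dQ_k|_p(w)=0 \text{ for all } k\}/\CC p.
$$
We count their eigenvalues $-1$ on this space. Note that if a linear
involution fixes $p$ and a polynomial $Q$, then $dQ|_p$ vanishes on
its $(-1)$-eigenspace.

The $(-1)$-eigenspace of $\beta$ in $\CC^8$ has dimension two, and
$\beta$ fixes every $Q_k$. So $\beta$ has two eigenvalues $-1$ on $T_pV$.

The $(-1)$-eigenspace $\{x_i=x_{-i}\}$ of $\alpha$ has dimension five,
and $\alpha$ fixes $Q_0$, $Q_2$ and $Q_1+Q_3$. The remaining quadric
$Q_1-Q_3$ imposes one condition on this eigenspace, because its
$x_0$-derivative $b(x_2-x_6)$ is nonzero at $p$. So $\alpha$ has four
eigenvalues $-1$ on $T_pV$.

Thus $\gamma\in\{\alpha,\beta\}$ has determinant $1$ on $T_pV$. Being
an involution, it multiplies the equation $q$ of the tangent cone by
$\pm1$, so either $\gamma$ or $\sqrt{-1}\,\gamma$ lies in ${\rm SO}(q)$.
This group is connected, so it preserves each ruling, and
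$\gamma R_p=R_p$. For any other node $gp$, with $g\in G$, we use
\eqref{crit} for $g$ and for $g'=\gamma g\gamma^{-1}\in G$ to get
$$
\gamma R_{gp}=\gamma gR_p=g'\gamma R_p=g'R_p=R_{g'p}=R_{\gamma gp}.
$$
So $\alpha$ and $\beta$ satisfy \eqref{crit}.
\end{proof}

We now turn to the groups of \cite{BH}.

\begin{proposition}\label{free}
Consider the permutations of coordinates
$$
\sigma_1=(07214365),\quad \sigma_2=(0246)(1357),\quad
\sigma_3=(0145)(3276).
$$
The groups $G_1=\langle\tau,\sigma_1\rangle$ and
$G_2=\langle\tau,\sigma_2,\sigma_3\rangle$ are nonabelian subgroups of
$\Gamma$ of order $64$. They are semidirect products of the normal
subgroup $\langle\tau\rangle\cong\ZZ/8\ZZ$ with $\ZZ/8\ZZ$ and with the
quaternion group respectively. Their actions on $V$ are free.
\end{proposition}

\begin{proof}
The three permutations are $i\mapsto 5i+7$, $i\mapsto i+2$ and
$i\mapsto 3i+1$. They satisfy
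$$
\sigma_1^4=\sigma_2^2=\sigma_3^2=\sigma^4,\qquad
\sigma_3\sigma_2\sigma_3^{-1}=\sigma_2^{-1},
$$
so $P_1=\langle\sigma_1\rangle$ is cyclic of order $8$ and
$P_2=\langle\sigma_2,\sigma_3\rangle$ is the quaternion group. As $\tau$
is diagonal, $G_j=\langle\tau\rangle\rtimes P_j$. These groups are
nonabelian, since $\sigma_1$ and $\sigma_3$ conjugate $\tau$ to $\tau^5$
and $\tau^3$.

A nontrivial stabilizer in $G_j$ would contain an involution. The only
involution of $P_j$ is $\sigma^4$, so those of $G_j$ lie in
$\langle\tau,\sigma^4\rangle\cong\ZZ/8\ZZ\times\ZZ/2\ZZ$. They are
$\sigma^4$, $\sigma^4\tau^4$ and $\tau^4$. It is known that these have
no fixed points on $V$, and we include the short check. Note that
$(a:b:c)$ is a general point of $\PP^2$.

A fixed point of $\sigma^4$ or $\sigma^4\tau^4$ in $\PP^7$ has
$x_{k+4}^2=x_k^2$ for all $k$. For $(a:b:c)=(1:0:0)$ no such point
satisfies the equations $Q_k=0$. This is an open condition on
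$(a:b:c)$, so it holds in general.

A fixed point of $\tau^4$ has, after applying $\sigma$ if necessary,
all odd coordinates zero. Then
$Q_1\pm Q_3=b(x_0\pm x_4)(x_2\pm x_6)$, so on $V$ we must have
$x_0=x_4=0$, or $x_2=x_6=0$, or $(x_4,x_6)=\pm(x_0,-x_2)$. In each case
the remaining equations
$$
a(x_0^2+x_4^2)+c\,x_2x_6=a(x_2^2+x_6^2)+c\,x_0x_4=0
$$
force $x=0$, because $ac(4a^2+c^2)\neq0$.
\end{proof}

\begin{corollary}[Borisov-Hua]\label{main}
For all $i,j\in\{1,2\}$, the quotient $V^i/G_j$ is a smooth projective
Calabi-Yau threefold whose fundamental group is the nonabelian group
$G_j$ of order $64$.
\end{corollary}

\begin{proof}
By Lemma \ref{lift}, $G_j$ acts on $X=V^i$. The action is free, because
it covers the free action on $V$ of Proposition \ref{free}. So
$Y=X/G_j$ is smooth and projective.

The threefold $X$ is simply connected \cite{GPa}, which can be seen as
follows. The Jacobian of the $Q_k$ has rank $3$ at the nodes and rank $4$
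elsewhere on $V$. By Bertini's theorem, three general linear combinations
of the $Q_k$ therefore cut out a smooth fourfold, which is simply
connected. The Lefschetz theorem, which allows the ample divisor to be
singular \cite[Section 7]{M}, gives $\pi_1(V)=1$. Up to homotopy, $V$ is
$X$ with a $3$-cell attached along each exceptional $2$-sphere. Hence
$\pi_1(X)=1$ and $\pi_1(Y)\cong G_j$.

The rest is standard, compare \cite{B}. By adjunction $K_V$ is trivial,
and so is $K_X$ because the resolution is small. Then $h^1(\cO_X)=0$
gives $h^2(\cO_X)=0$ and $\chi(\cO_X)=0$ by Serre duality. The same three
numbers vanish for the free quotient $Y$, so $h^3(\cO_Y)=1$. Thus $Y$
has a nonzero holomorphic $3$-form. It has no zeros, since its pullback
to $X$ has none.
\end{proof}

\section{Comments}
The proof of the theorem is complete. Two other statements of \cite{BH}
follow quickly if we allow further results of \cite{GPo}.

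First, $X=V^i$ has $h^{1,1}=h^{1,2}=2$ and is fibered by abelian
surfaces over $\PP^1$. The pullback $H$ of the hyperplane class and a
$G_j$-invariant ample class span $H^2(X,{\mathbb Q})$, so $G_j$ acts
trivially on this space. Hence $h^{1,1}(Y)=2$, and $h^{1,2}(Y)=2$ since
the Euler number is zero. The class of a fiber is invariant, so the
fibration descends to $Y$. Its general fiber is a free quotient of an
abelian surface and has trivial canonical class, so it is abelian.

Second, \cite[Lemma 2.1]{BH} lifts every automorphism $\gamma$ of $V$,
not only those in $\Gamma$. This too can be done without K\"ahler cones.
By \cite[Theorem 1.1]{GPa} and $\pi_1(V^1)=1$, we have
${\rm Cl}(V)={\rm Pic}(V^1)=\ZZ H\oplus\ZZ A$. Here $A$ is a fiber of
$V^1\to\PP^1$ that meets each exceptional curve once, and
$H^3=H^2A=16$. The Cartier classes on $V$ are thus the multiples of $H$.
So $\gamma$ fixes $H$, and comparing degrees gives $\gamma A\sim A$ or
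$\gamma A\sim 2H-A$. In the second case the sections of $\cO_V(2)$ that
vanish on $A$ form a space of dimension $h^0(A)=2$. The linear maps
$\sigma$ and $\tau$ act on this space, and their commutator is the scalar
$\zeta^{\pm2}$. Its determinant is $-1$, which is impossible for a
commutator. Therefore $\gamma A\sim A$, so $\gamma$ lifts to the blowup
$V^2$ of $A$, and to $V^1$ by \eqref{crit}.

\end{document}
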